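\documentclass{elsart}
\usepackage{amsfonts,amssymb,amsmath}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\BER}{\mathrm{BER}}

\begin{document}

\begin{frontmatter}

\title{Breaking discrete-time chaos synchronization secure communication systems from the ciphertext alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper presents ciphertext-only attacks on a secure communication system based on the H\'enon map, for which an earlier attack guesses about two thirds of the plaintext. We prove that, for almost every initial state, five exact samples give the key and the whole plaintext, and that five is optimal. We then consider the suggested repairs: other maps, more parameters, and feedback. For transmitters of any dimension with a secret nonlinearity, we give polynomial-time attacks that tolerate channel noise. They show that feedback, like a bias in the plaintext, exposes the message.
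\end{abstract}

\end{frontmatter}

\section{Introduction}

Many ciphers have been built on chaos synchronization, and most have later been found insecure \cite{survey}. The usual advice after a break is to keep the architecture and use a more complicated map. We examine one such case, the system of Feki et al.\ \cite{feki}. A H\'enon map generates a carrier $x_n$, which is multiplied by the plaintext bits $m_n=\pm1$ to give the ciphertext $s_n$. After the second state variable is eliminated, both transmitters of \cite{feki} read
\begin{equation}\label{eq:henon}
x_{n+1}=1-\alpha\,q(s_n)+\gamma x_{n-1}+c\,s_{n-1},\qquad s_n=m_nx_n .
\end{equation}
In scheme I (multiplication), $q(s)=s^2$, $c=0$ and $\gamma=\beta$. In scheme II (multiplication and feedback), $q(s)=\operatorname{dist}(s,2P\mathbb{Z})^2$ with $P=(1+\sqrt{6.6})/2.8$, $c=0.05$ and $\gamma=\beta-c$. The key is $(\alpha,\beta)$, or equivalently $(\alpha,\gamma)$.

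With another map, the same architecture becomes
\begin{equation}\label{eq:general}
z_{n+1}=Az_n+f(s_n),\qquad x_n=Cz_n,\qquad s_n=m_nx_n ,
\end{equation}
where $z_n\in\mathbb{R}^d$. The receiver drives a copy of this system with the incoming signal, and decodes by the sign of the quotient of that signal and its own carrier. Synchronization requires $A$ to have spectral radius less than one. Eq.~(\ref{eq:henon}) is the case
$A=\left(\begin{smallmatrix}0&1\\ \gamma&0\end{smallmatrix}\right)$, $C=(1,0)$, $f(s)=(1-\alpha q(s),\,cs)^{T}$.

\'Alvarez, Montoya, Romera and Pastor \cite{amrp} showed that the asymmetry of the H\'enon attractor allows about two thirds of the bits to be guessed, that wrong keys decrypt much of the message, and that known plaintext reveals the keystream. They suggested maps that are balanced, piecewise linear or richer in parameters, as well as random initial states. They also noted that feedback makes non-symmetric nonlinearities available.

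Later attacks recover the parameters of such systems, but they need plaintext. Solak \cite{solak} gave known- and chosen-plaintext attacks on observer-based discrete-time schemes. Anstett et al.\ \cite{anstett} treated polynomial nonlinearities under known plaintext, and Arroyo et al.\ \cite{arroyo} gave a known-plaintext attack on another H\'enon cipher. Ciphertext-only methods include forecasting \cite{short}, return maps \cite{perez}, the use of the absolute value of the ciphertext \cite{absval}, and an attack on a scheme with a low-dimensional carrier \cite{zhou}. These were demonstrated numerically on particular systems. We know of no earlier ciphertext-only guarantee for (\ref{eq:henon}) or (\ref{eq:general}).

The next section gives such guarantees. Each attack uses a single ciphertext and no known plaintext.
\begin{enumerate}
\item Five samples break both H\'enon schemes exactly for almost every initial state, and four do not (Theorem~\ref{th:five}). A longer ciphertext gives the key for every bounded orbit with infinitely many states (Theorem~\ref{th:all}).
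\item A biased plaintext can be read from any transmitter (\ref{eq:general}), without knowing $A$, $C$, $f$ or $d$ (Theorem~\ref{th:bias}).
\item With feedback, a uniformly random plaintext can be read too (Theorem~\ref{th:feedback}). For linear feedback of the kind used in \cite{feki}, the attacker is left with four candidates in any dimension. For arbitrary Lipschitz $f$ the list is longer, and this cannot be avoided (Proposition~\ref{pr:lower}).
\end{enumerate}
In the second and third results, the bound on the bit error rate (BER) contains neither the dimension nor the number of parameters.

\section{Attacks on the system and on its generalizations}

\subsection{Key recovery}

In this subsection and the next, the samples are exact. We assume that $\alpha\ne0$ and $\gamma\notin\{0,c,-c\}$. This excludes only $\alpha=0$, $\beta=0$ and, in scheme II, $\beta\in\{0.05,0.1\}$. Put
\[
q_n=q(s_n)=q(x_n),\qquad t_n=1+cs_{n-1},\qquad b_n=\gamma+cm_n\neq0 .
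\]
Then $x_{n+1}=1-\alpha q_n+b_{n-1}x_{n-1}$. In scheme II the line splits into \emph{cells} of length $2P$, on each of which $q$ is a monic quadratic. Scheme I has a single cell.

A \emph{reading} of a block of ciphertext consists of bits $m'_n$ and a pair $(\alpha',\gamma')\in\mathbb{R}^2$ for which $x'_n=m'_ns_n$ satisfies (\ref{eq:henon}) inside the block. With $\varepsilon_n=m'_nm_n$, this means
\begin{equation}\label{eq:reading}
\varepsilon_{n+1}x_{n+1}-t_n=-\alpha'q_n+\gamma'\varepsilon_{n-1}x_{n-1}.
\end{equation}
Five samples give three linear equations in two unknowns. The attack tries the $32$ choices of bits and keeps those for which the equations are consistent.

\begin{thm}\label{th:five}
Fix a key for scheme I or II. For all $(x_0,x_1)$ outside a set of measure zero, and for every plaintext, each block of five consecutive samples has exactly one reading.

On the other hand, given any neighborhood of the key, there is a nonempty open set of initial states for which the first four samples have a reading with a different key from that neighborhood.
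\end{thm}

\begin{pf}
Consider first the block $s_0,\dots,s_4$. A reading forces the determinant $D$ with rows
\[
(\varepsilon_{k+1}x_{k+1}-t_k,\;q_k,\;\varepsilon_{k-1}x_{k-1}),\qquad k=1,2,3,
\]
to vanish. Fix the bits, the signs $\varepsilon_k$ and the cells of $x_1,x_2,x_3$. There are countably many choices, and for each of them $D$ is a polynomial in $(x_0,x_1)$. We claim that $D\equiv0$ only if every $\varepsilon_k$ equals $1$.

Fix $x_0\ne0$ and count degrees in $x_1$. The degrees of $x_2,q_1,q_2,q_3$ are $2,2,4,8$. Adding $\varepsilon_4\alpha$ times the second column to the first turns the entries of the first column into
\[
E_k=(\varepsilon_{k+1}-1)t_k+(\varepsilon_4-\varepsilon_{k+1})\alpha q_k+\varepsilon_{k+1}\gamma x_{k-1}.
\]
The degrees of $E_1,E_2,E_3$ are at most $2,4,2$. With $M=\varepsilon_1x_1E_1-\varepsilon_0x_0E_2$, expansion along the last row gives
\begin{equation}\label{eq:det}
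D=E_3(\varepsilon_1x_1q_1-\varepsilon_0x_0q_2)-q_3M+\varepsilon_2x_2(E_1q_2-E_2q_1).
\end{equation}
The first term has degree at most $6$ and the third at most $8$. So $D\equiv0$ forces $M$ to be constant in $x_1$. The coefficient of $x_1^4$ in $M$ gives $\varepsilon_3=\varepsilon_4$, and then that of $x_1^3$ gives $\varepsilon_2=\varepsilon_4$.

Now $E_1$ is constant and $E_2$ has degree at most one. The third term of (\ref{eq:det}) therefore has degree at most $6$, so $M\equiv0$. At $x_1=0$ we have $M=-\varepsilon_0x_0(\varepsilon_4-1)$, whence $\varepsilon_4=1$ and $E_k=\gamma x_{k-1}$. Then $M=\gamma x_0x_1(\varepsilon_1-\varepsilon_0)$, so $\varepsilon_1=\varepsilon_0$. Finally, (\ref{eq:det}) becomes
\[
D=\gamma(1-\varepsilon_0)\,x_2\,(x_0q_2-x_1q_1),
\]
and $x_0q_2-x_1q_1$ has degree $4$. Hence $\varepsilon_0=1$, which proves the claim.

The zero set of a nonzero polynomial has measure zero. So, outside a null set, every reading has the true bits and $x_0q_2-x_1q_1\ne0$. The first two equations (\ref{eq:reading}) then give $(\alpha',\gamma')=(\alpha,\gamma)$. Each step $(x_{n-1},x_n)\mapsto(x_n,x_{n+1})$ is a bijection that multiplies areas by $|b_{n-1}|\ne0$. A countable union of null sets therefore covers all later blocks and all plaintexts.

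For four samples, take $\varepsilon=(-1,1,1,1)$ and $(x_0,x_1)$ near $(0,1/2)$. The two equations (\ref{eq:reading}) have determinant near $\pm1/8$, so their solution depends continuously on $(x_0,x_1)$. It equals $(\alpha,\gamma)$ when $x_0=0$, and differs from it when $x_0\neq0$, because $\gamma x_0\ne-\gamma x_0$. \qed
\end{pf}

The reading contains the key and the state, so the rest of the message is decrypted without error. The attack is also locally stable, because the $31$ wrong determinants are nonzero and the $2\times2$ system is nonsingular. If the samples are perturbed by a small enough $\eta$, the smallest $|D|$ still selects the true bits, and the key is obtained with error $O(\eta)$. The constants here depend on the block.

\subsection{Exceptional initial states}

A sender might choose the initial state from the null set of Theorem~\ref{th:five}. This only delays the attack.

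\begin{thm}\label{th:all}
In either scheme, suppose that the orbit is bounded and that the states $(x_n,x_{n+1})$ take infinitely many values. Then every reading of the ciphertext has the true key. In scheme I, any $2600$ consecutive samples of a non-periodic orbit suffice.
\end{thm}

\begin{pf}
Suppose that a reading has $(\alpha',\gamma')\ne(\alpha,\gamma)$. Eliminating $x_{n+1}$ between (\ref{eq:henon}) and (\ref{eq:reading}) gives
\begin{equation}\label{eq:rel}
(1-\varepsilon_{n+1})t_n-(\alpha'-\varepsilon_{n+1}\alpha)q_n+(\varepsilon_{n-1}\gamma'-\varepsilon_{n+1}\gamma)x_{n-1}=0 .
\end{equation}
Since $t_n=1+cm_{n-1}x_{n-1}$, this is a linear relation among $1$, $q_n$ and $x_{n-1}$. Call $n$ \emph{active} if some coefficient of the relation is nonzero. If $n$ is inactive, then $\varepsilon_{n+1}=1$, $\alpha'=\alpha$ and $\varepsilon_{n-1}\gamma'=\gamma$. As the keys differ, $n$ and $n+2$ cannot both be inactive.

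Let $i$ be active, and choose an active $j\in\{i+3,i+5\}$. Define the \emph{type} of $i$ to consist of $j-i$ and the signs $\varepsilon_{i\pm1},\varepsilon_{j\pm1}$. In scheme II it also includes the bits $m_{i-1},\dots,m_{j-1}$ and the cells of $x_i,\dots,x_j$. Fix a type. Substituting $x_{i-1}=(x_{i+1}-1+\alpha q_i)/b_{i-1}$ turns (\ref{eq:rel}) at time $i$ into a nontrivial linear relation among $1$, $q_i$ and $x_{i+1}$. Hence one of the following holds, with a parameter $\tau$:
\begin{enumerate}
\item $x_i=\tau$, and $x_{i+1}$ is a quadratic in $\tau$;
\item $x_i=\tau$, and $x_{i+1}$ is constant;
\item $x_i$ is one of at most two constants, and $x_{i+1}=\tau$.
\end{enumerate}
In these cases the degrees of $(x_{i+2},x_{i+3})$ in $\tau$ are $(4,8)$, $(1,2)$ and $(2,4)$ respectively, and the degree doubles at each later step. Thus $0<\deg x_{j-1}<\deg q_j$, and (\ref{eq:rel}) at time $j$ is a nonzero polynomial equation in $\tau$. In all three cases it leaves at most $2^{j-i+1}$ possible states $(x_i,x_{i+1})$.

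A bounded orbit has finitely many types, so it has finitely many states at active times. Every inactive time $n\ge3$ comes two steps after an active time, and a state has at most four successors two steps later. The orbit therefore has finitely many states, a contradiction.

In scheme I there are $16$ types for each value of $j-i$. They allow at most $16(2^4+2^6)=1280$ states at active times. The map is a bijection, so the states of a non-periodic orbit are distinct. With samples $s_0,\dots,s_{2599}$, the argument applies to all active $i\in\{1,\dots,2592\}$, and there are at least $1296$ of them. This is again a contradiction. \qed
\end{pf}

All readings can be found in linear time. Guess $x'_0=\pm s_0$ and $x'_1=\pm s_1$, extend each guess one sample at a time, and keep with it the affine set of compatible keys. If the next carrier value is constant on that set, the guess has at most one extension. Otherwise it has at most two, and the dimension of the set drops by one. So at most $16$ guesses are alive at any time.

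The same count gives $2^{d+\ell}$ for any known recurrence of order $d$ that is affine in $\ell$ parameters. Each real parameter adds at most one bit to the search, whatever its precision.

\subsection{Other chaotic maps}\label{sec:model}

A designer can answer the last bound with many parameters or with a secret map. We therefore turn to (\ref{eq:general}) with $A$, $C$, $f$, $d$ and $z_0$ fixed but unknown. We assume that the carrier has a public bound, valid for all plaintexts and scaled so that $|x_n|\le1$. We also assume that $f$ is Lipschitz on $[-1,1]$, which includes continuous piecewise linear maps. Iterating (\ref{eq:general}) gives
\begin{equation}\label{eq:conv}
x_n=\sum_{k=1}^{n}g_k(s_{n-k})+\xi_n,\qquad g_k=CA^{k-1}f,\quad \xi_n=CA^nz_0 .
\end{equation}
Let $L_k$ be the larger of $|g_k(0)|$ and the Lipschitz constant of $g_k$, and put
\[
G=\max\Bigl\{1,\;4\sum_{k\ge1}kL_k,\;\Bigl(\sum_{n\ge0}\xi_n^2\Bigr)^{1/2}\Bigr\}.
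\]
This is finite because the receiver synchronizes. If $\|CA^k\|\le M\rho^k$ with $\rho<1$, and if $\|z_0\|$, $\|f(0)\|$ and the Lipschitz constant of $f$ are at most $L$, then $G\le\max\{1,4ML/(1-\rho)^2\}$ in every dimension. The attacks do not need to know $G$.

The channel adds noise $e_n$. The $e_n$ are independent, identically distributed, symmetric and independent of the plaintext, with variance $\sigma^2\ge0$. The attacker clips $s_n+e_n$ to $[-1,1]$ and obtains $y_n$ for $0\le n<N$. Note that $|y_n-s_n|\le|e_n|$. For a history $h=(y_0,\dots,y_{n-1})$ define
\[
F(h)=\sum_{k=1}^n g_k(y_{n-k}).
\]
We write $h_n$ for the observed history and $X_n=F(h_n)$. By (\ref{eq:conv}) and Minkowski's inequality,
\begin{equation}\label{eq:noise}
\bigl(\E(X_n-x_n)^2\bigr)^{1/2}\le G\sigma/4+|\xi_n| .
\end{equation}

\begin{lem}\label{le:linear}
There is a public map $\Phi$ from histories into a Hilbert space, with $\|\Phi(h)\|\le1$, such that every transmitter satisfies $F(h)=\langle\theta,\Phi(h)\rangle$ for some $\theta$ with $\|\theta\|\le G$. For histories of length at most $N$, the product $\langle\Phi(h),\Phi(h')\rangle$ can be computed in $O(N)$ operations.
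\end{lem}

\begin{pf}
Let $H$ be the Sobolev space on $[-1,1]$ with $\|g\|^2=g(0)^2+\int g'^2$. Put $\kappa(a,b)=1+\min(|a|,|b|)$ if $ab>0$, and $\kappa(a,b)=1$ otherwise. Then $\langle g,\kappa(a,\cdot)\rangle=g(a)$ and $\kappa(a,a)\le2$. With $w_k=1/(2k(k+1))$, define in $H\oplus H\oplus\cdots$
\[
\Phi(h)=\bigl(\sqrt{w_k}\,\kappa(y_{n-k},\cdot)\bigr)_{k\le n},\qquad \theta=\bigl(g_k/\sqrt{w_k}\bigr)_{k\ge1},
\]
where $\Phi(h)$ is padded with zeros. Then $\langle\theta,\Phi(h)\rangle=F(h)$ and $\|\Phi(h)\|^2\le2\sum w_k=1$. Since $\|g_k\|^2\le3L_k^2$, we have $\|\theta\|^2\le12\sum k^2L_k^2\le G^2$. Finally, $\langle\Phi(h),\Phi(h')\rangle=\sum_{k\le\min(n,n')}w_k\kappa(y_{n-k},y'_{n'-k})$. \qed
\end{pf}

Folding a non-symmetric nonlinearity may create jumps at finitely many public points. For $\sigma=0$ this case is also covered. Indeed, (\ref{eq:noise}) is then trivial, and the lemma holds with a larger $G$ when $H$ is replaced by the direct sum of the Sobolev spaces of the pieces, each based at its midpoint.

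A sample close to zero is hard to decode even with the key. The bounds below therefore contain the fraction of small samples,
\[
Z(\delta)=\frac1N\sum_{n<N}\Pr(|y_n|<\delta).
\]
Section~\ref{sec:compare} shows that this term is negligible whenever the authorized receiver works.

\subsection{Statistical attacks}

The attack of \cite{amrp} relies on a bias in the carrier, and a balanced map removes that bias. A bias in the plaintext is enough to attack every map, because it makes $x_n$ a conditional median of $s_n$. The same property underlies least absolute deviation regression under Massart noise \cite{dpt}. We apply online subgradient descent \cite{zinkevich}. Starting from $V_0=0$, put
\[
\tilde x_n=\langle V_n,\Phi(h_n)\rangle,\qquad
V_{n+1}=V_n+N^{-1/2}\sgn(y_n-\tilde x_n)\,\Phi(h_n),
\]
and output the bit $\sgn(\tilde x_ny_n)$. Storing $V_n$ as a combination of the vectors $\Phi(h_j)$, the attack takes $O(N^3)$ operations.

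\begin{thm}\label{th:bias}
Suppose that $\E(m_n\mid m_0,\dots,m_{n-1})\ge\mu>0$ for all $n$. Then, with or without feedback, and for every $\delta>0$,
\[
\E\,\BER\le Z(\delta)+\frac{2G^2N^{-1/2}+4G\sigma}{\mu\delta}.
\]
\end{thm}

\begin{pf}
We have $\sgn(y_n-\tilde x_n)(\tilde x_n-X_n)\le|y_n-X_n|-|y_n-\tilde x_n|$. Hence
\[
\|V_{n+1}-\theta\|^2\le\|V_n-\theta\|^2+2N^{-1/2}\bigl(|y_n-X_n|-|y_n-\tilde x_n|\bigr)+1/N .
\]
Summing over $n$ gives $\sum(|y_n-\tilde x_n|-|y_n-X_n|)\le G^2\sqrt N$. Replacing $y_n$ by $s_n$ and $X_n$ by $x_n$ changes each term by at most $2|e_n|+|X_n-x_n|$. By (\ref{eq:noise}) and $\sum_{n<N}|\xi_n|\le G\sqrt N$,
\[
\sum_{n<N}\E\bigl(|s_n-\tilde x_n|-|s_n-x_n|\bigr)\le2G^2\sqrt N+3G\sigma N .
\]
Condition on the bits and the noise before time $n$. This fixes $x_n$ and $\tilde x_n$, and $m_n=1$ has conditional probability $\pi\ge(1+\mu)/2$. The conditional mean of the $n$th term is
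\[
\pi|\tilde x_n-x_n|+(1-\pi)\bigl(|\tilde x_n+x_n|-2|x_n|\bigr)\ge\mu|\tilde x_n-x_n| .
\]
If the $n$th bit is decoded wrongly and $|y_n|\ge\delta$, then
$\delta\le|\tilde x_n-m_ny_n|\le|\tilde x_n-x_n|+|e_n|$. Markov's inequality finishes the proof. \qed
\end{pf}

\subsection{Feedback attacks}

Now the plaintext may be uniformly random. We say that the transmitter has \emph{feedback} if some $g_k$ is not even. Otherwise, by (\ref{eq:conv}), the carrier does not depend on the plaintext. Let $r$ be the first such $k$, and put
\[
\Delta(s)=g_r(s)-g_r(-s),\qquad Z_\Delta(\delta)=\frac1N\sum_{n<N}\Pr(|\Delta(y_n)|<\delta).
\]
Scheme II has $r=2$ and $\Delta(s)=0.1s$. In general $r\le d$ by the Cayley--Hamilton theorem, and an attacker who does not know $r$ tries $r=1,2,\dots$ in turn.

We assume that, for all $n\ge r$, changing the bit $m_{n-r}$ in a word $(m_0,\dots,m_{n-1})$ multiplies the probability of the word by at most $R$. For independent fair bits, $R=1$. If each bit takes each value with conditional probability at least $\pi$, then $R=\pi^{-r}$ is admissible.

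The idea is as follows. The square of the carrier is visible, so it can be learned from the ciphertext. The attacker can then predict the magnitude that $x_n$ would have had if $m_{n-r}$ had been the opposite bit. The actual and the hypothetical carrier differ by $\Delta(s_{n-r})$, and this relation exposes their signs. Only the scalar function $\Delta$ is left to guess.

The attacker chooses a partition of $[-1,1]$ into sets $I_1,\dots,I_K$, and $p$ functions $\varphi=(\varphi_1,\dots,\varphi_p)$. Let $\omega$ be a number for which there are vectors $\lambda_j\in\mathbb{R}^p$ with $|\Delta-\lambda_j\cdot\varphi|\le\omega$ on $I_j$. The $j$th \emph{class} is the set of times $r\le n<N$ with $y_{n-r}\in I_j$. Put $\Psi(h)=\Phi(h)\otimes\Phi(h)$, as in the lifting used for phase retrieval \cite{phaselift}. The attack has four steps.

\begin{enumerate}
\item Set $W_0=\dots=W_{r-1}=0$ and
\[
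W_{n+r}=W_n+\bigl(y_n^2-\langle W_n,\Psi(h_n)\rangle\bigr)\Psi(h_n).
\]
\item For $n\ge r$, let $h_n^*$ be $h_n$ with $y_{n-r}$ replaced by $-y_{n-r}$, and set
\[
v_n=\max\{0,\langle W_n,\Psi(h_n^*)\rangle\}^{1/2}.
\]
\item In each class, draw a set $S$ of $p$ times with probability proportional to $D(S)^4$, where $D(S)=\det(\varphi(y_{i-r}))_{i\in S}$. For each of the $4^p$ choices of signs, find the combination $\hat\Delta$ of the $\varphi_k$ with $\hat\Delta(y_{i-r})=\pm y_i\pm v_i$ for $i\in S$. If the vectors $\varphi(y_{n-r})$ of the class span only $p'<p$ dimensions, use $p'$ times and coordinates in their span.
\item For each $\hat\Delta$ and each $n$ in the class, choose $m,\tau\in\{\pm1\}$ to minimize $|my_n+\tau v_n-\hat\Delta(y_{n-r})|$, and output $m$.
\end{enumerate}

The output is at most $4^p$ strings for each class. A \emph{candidate} selects one string per class, with the first $r$ bits arbitrary, so there are at most $4^{pK}$ candidates. Since $\langle\Psi(h),\Psi(h')\rangle=\langle\Phi(h),\Phi(h')\rangle^2$, the first two steps take $O(N^3)$ operations. For fixed $p$, the last two take $O(N^p)$.

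The first step of the proof below is the standard estimate for the least mean squares rule \cite{clw}. The determinant weights are a fourth-power version of volume sampling \cite{dw,dan}.

\begin{thm}\label{th:feedback}
For every transmitter with feedback and every $\delta>0$, the best candidate satisfies
\[
\E\,\BER\le\frac rN+Z(\delta)+Z_\Delta(\delta)
+\Bigl(\frac{p+2}{\delta}\Bigr)^4\Bigl(5G\bigl[R\,(r/N+\sigma^2)\bigr]^{1/4}+\omega\Bigr)^4 .
\]
\end{thm}

\begin{pf}
Put $B=G^4(r+N\sigma^2)$. For a random sequence write $\|\zeta\|_4=(\sum_{r\le n<N}\E\zeta_n^4)^{1/4}$. Let $u_n=|X_n-m_ny_n|$. Since $u_n\le|X_n-x_n|+|e_n|$, (\ref{eq:noise}) gives $\sum_{n<N}\E u_n^2\le4G^2(1+N\sigma^2)$. Also $|X_n|+|y_n|\le2G$. With $\nu_n=y_n^2-X_n^2$, it follows that
\begin{equation}\label{eq:u}
\sum_{n<N}\E u_n^4\le16B,\qquad\sum_{n<N}\E\nu_n^2\le16B .
\end{equation}

\emph{Learning the square.} Let $\Theta=\theta\otimes\theta$, so that $\|\Theta\|\le G^2$ and $\langle\Theta,\Psi(h)\rangle=F(h)^2$. Put $a_n=\langle W_n-\Theta,\Psi(h_n)\rangle$. The update adds $(\nu_n-a_n)\Psi(h_n)$ to $W_n$, and $\|\Psi(h_n)\|\le1$. Hence
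\[
\|W_{n+r}-\Theta\|^2\le\|W_n-\Theta\|^2+\nu_n^2-a_n^2 .
\]
Summing along each residue class modulo $r$ gives
\begin{equation}\label{eq:lms}
\sum_{n<N}\E a_n^2\le rG^4+16B\le17B .
\end{equation}

\emph{Passing to the hypothetical history.} Fix $n\ge r$. Let $\iota$ be the involution of the variables $(m_j,e_j)_{j<n}$ that negates $m_{n-r}$ and $e_{n-r}$. It negates $s_{n-r}$ and $y_{n-r}$, and leaves earlier samples unchanged. For $n-r<j<n$, the sample $s_{n-r}$ enters (\ref{eq:conv}) for $x_j$ only through one of the even functions $g_1,\dots,g_{r-1}$. By induction on $j$, these later samples are unchanged too. So $\iota$ turns $h_n$ into $h_n^*$.

The vector $W_n$ depends only on $h_{n-r}$ and $y_{n-r}^2$, so it is invariant under $\iota$. Therefore
\[
a_n^*:=\langle W_n-\Theta,\Psi(h_n^*)\rangle=a_n\circ\iota .
\]
The noise is symmetric, and $\iota$ multiplies the probability of a plaintext word by at most $R$. Thus $\E(a_n^*)^2\le R\,\E a_n^2$.

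\emph{Isolating $\Delta$.} Let $X_n^*=F(h_n^*)$. Then $X_n-X_n^*=\Delta(y_{n-r})$ and
\[
(v_n-|X_n^*|)^2\le|v_n^2-(X_n^*)^2|\le|a_n^*| .
\]
Choose $\tau_n=\pm1$ with $\tau_n|X_n^*|=-X_n^*$, and set
\[
T_n=m_ny_n+\tau_nv_n,\qquad\zeta_n=T_n-\Delta(y_{n-r}).
\]
Then $|\zeta_n|\le u_n+|a_n^*|^{1/2}$. By (\ref{eq:u}) and (\ref{eq:lms}),
\begin{equation}\label{eq:zeta}
\|\zeta\|_4\le(16B)^{1/4}+(17RB)^{1/4}\le5(RB)^{1/4}.
\end{equation}

\emph{Interpolation.} In each class, consider the function $\hat\Delta$ that takes the values $T_i$ for $i\in S$. It is one of those tried in step 3. For $n$ in the $j$th class, put $\rho_n=T_n-\lambda_j\cdot\varphi(y_{n-r})$, so that $|\rho_n|\le|\zeta_n|+\omega$. Let $D(S;i,n)$ be $D(S)$ with row $i$ replaced by $\varphi(y_{n-r})$. By Cramer's rule and H\"older's inequality,
\[
\bigl|\hat\Delta(y_{n-r})-\lambda_j\cdot\varphi(y_{n-r})\bigr|^4
\le p^3\sum_{i\in S}\rho_i^4\,\frac{D(S;i,n)^4}{D(S)^4}.
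\]
Sum this over the class and average over $S$. The weight of $S$ cancels the denominator. A nonzero $D(S;i,n)$ equals $\pm D(S')$, where $S'=(S\setminus\{i\})\cup\{n\}$. For fixed $i$, each $S'$ arises from at most $p$ pairs $(S,n)$. The average is therefore at most $p^4\sum_i\rho_i^4$, the sum being over the class. The same holds when $p'<p$. So $\eta_n=T_n-\hat\Delta(y_{n-r})$ satisfies
\begin{equation}\label{eq:eta}
\|\eta\|_4\le(p+1)\|\rho\|_4\le(p+1)\bigl(\|\zeta\|_4+N^{1/4}\omega\bigr).
\end{equation}

\emph{Decoding.} Of the four numbers compared in step 4, those with the wrong bit are $T_n-2m_ny_n$ and $-T_n$. Their distances from $T_n$ are $2|y_n|$ and $2|T_n|$, and $|T_n|\ge|\Delta(y_{n-r})|-|\zeta_n|$. An error requires $|\eta_n|$ to be at least half of one of these distances. If $|y_n|\ge\delta$ and $|\Delta(y_{n-r})|\ge\delta$, an error thus implies $|\eta_n|+|\zeta_n|\ge\delta$. By Markov's inequality, the expected number of such errors is at most $(\|\eta\|_4+\|\zeta\|_4)^4/\delta^4$. Insert (\ref{eq:zeta}) and (\ref{eq:eta}), add the excluded times, and divide by $N$. \qed
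\end{pf}

Three choices of the partition and of $\varphi$ cover the maps of interest.

\begin{enumerate}
\item \emph{Linear feedback.} Let $f$ be an arbitrary even Lipschitz function plus a linear one. This includes scheme II and every quadratic $f$. Then $\Delta(s)=\lambda s$ with $\lambda\neq0$. With $K=p=1$ and $\varphi(s)=s$ we have $\omega=0$ and four candidates. If $\sigma=0$, the expected number of errors outside the times counted by $Z$ and $Z_\Delta$ stays bounded as $N\to\infty$.
\item \emph{Polynomial feedback.} Let the odd part of $f$ be a polynomial of degree at most $2p-1$. With $K=1$ and $\varphi=(s,s^3,\dots,s^{2p-1})$ we have $\omega=0$ and $4^p$ candidates.
\item \emph{Lipschitz feedback.} For general $f$, take $p=1$, $\varphi(s)=s$, and $K$ classes given by equal intervals of $|s|$. The function $\Delta$ is odd and $2L_r$-Lipschitz. On the interval with right endpoint $b$, the slope $\lambda_j=\Delta(b)/b$ gives an error of at most $4L_r/K$. So $\omega=G/K$ is admissible, with $4^K$ candidates.
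\end{enumerate}

In none of these cases does the list grow with $d$ or $N$.

\subsection{Comparison with the authorized receiver}\label{sec:compare}

Fix a transmitter and a plaintext source. Let $\BER_0(\sigma)$ be the upper limit, as $N\to\infty$, of the expected BER of the authorized receiver under Gaussian noise of variance $\sigma^2$. Call the system \emph{usable} if $\BER_0(\sigma)\to0$ as $\sigma\to0$.

\begin{cor}
Consider a usable system, under the hypotheses either of Theorem~\ref{th:bias} or of Theorem~\ref{th:feedback} with linear feedback. In the second case take the best of the four candidates. If $\sigma=0$, the attacker's expected BER tends to zero as $N\to\infty$. In general, its upper limit as $N\to\infty$ tends to zero with $\sigma$.
\end{cor}

\begin{pf}
The carrier of the authorized receiver at time $n$ is determined by earlier samples. Suppose that $|x_n|\le a$ and that the noise is Gaussian with variance $a^2$. Given the past and $m_n$, the received sample then has each sign with probability greater than $1/7$, so the receiver errs with at least that probability. The asymptotic fraction of times with $|x_n|\le a$ is therefore at most $7\,\BER_0(a)$.

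The carrier of the transmitter does not depend on the noise. So, for the attacker's channel, Chebyshev's inequality gives
\[
\limsup_{N\to\infty}Z(\delta)\le7\,\BER_0(2\delta)+\sigma^2/\delta^2 .
\]
For linear feedback, $Z_\Delta(\delta)=Z(\delta/|\lambda|)$. In either theorem let $N\to\infty$. Then let $\delta\to0$ if $\sigma=0$, and take $\delta=\sigma^{1/4}$ otherwise. \qed
\end{pf}

The same argument applies to polynomial feedback if the ciphertext does not concentrate at the other zeros of $\Delta$, that is, if $\limsup_N Z_\Delta(\delta)\to0$ as $\delta,\sigma\to0$. It then applies to Lipschitz feedback as well, in the limit $K\to\infty$.

\subsection{The residual ambiguity}

When $f$ is secret and the bits are fair, some list is needed, since negating $f$, $z_0$ and the plaintext leaves the ciphertext unchanged. For Lipschitz feedback and fixed accuracy, Theorem~\ref{th:feedback} takes $K=O(G)$ and gives $2^{O(G)}$ candidates. This cannot be improved beyond the constant in the exponent.

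\begin{prop}\label{pr:lower}
For each $J\ge1$ there is a family of $2^J$ transmitters with feedback, with $G=8J$ and a common initial state, that has the following property. Choose one of them uniformly, and let the plaintext be independent fair bits. Let $\sigma=0$ and let $N$ be large. Any attack whose list contains a string with $\BER\le1/16$ with probability at least $1/2$ needs lists of at least $e^{J/8}/2$ strings.
\end{prop}

\begin{pf}
Take $d=1$, $A=0$, $C=1$, and let $U(a)=2\operatorname{dist}(Ja,\mathbb{Z})$ on $[0,1]$. For $\chi\in\{\pm1\}^J$ put
\[
f_\chi(s)=\chi_j\sgn(s)\,U(|s|)\qquad\text{when }(j-1)/J\le|s|\le j/J .
\]
This function is odd and $2J$-Lipschitz. The magnitudes obey $|x_{n+1}|=U(|x_n|)$, whatever $\chi$ is. The map $U$ has full linear branches, so it preserves Lebesgue measure and is ergodic. We may thus fix $x_0$ so that the orbit avoids zero and, for large $N$, visits each of the $J$ intervals at least $N/(2J)$ times before time $N-1$.

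The signs of the $s_n$ are independent fair bits for every $\chi$, so the ciphertext is independent of $\chi$. When $|s_n|$ lies in the $j$th interval, $m_{n+1}=\chi_j\sgn(s_ns_{n+1})$. Any string output by the attacker therefore defines, by majority vote, a guess for each $\chi_j$. Each wrong guess contributes at least $1/(4J)$ to the BER of the string. So $\BER\le1/16$ allows at most $J/4$ wrong guesses. By Hoeffding's inequality this has probability at most $e^{-J/8}$, and a union bound over the list gives the result. \qed
\end{pf}

In this example $Z(\delta)\to\delta$ and $Z_\Delta(\delta)\to\delta/2$ for a typical $x_0$, so Theorem~\ref{th:feedback} does reach any fixed BER with $2^{O(J)}$ candidates. Omitting the factor $\sgn(s)$ gives the same lower bound for transmitters without feedback.

\section{Conclusions}

Both H\'enon schemes can be broken completely from the ciphertext. For almost every initial state, five exact samples and $32$ small determinants replace a BER of about one third by exact recovery of the key and the message.

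Changing the map does not repair the architecture. If the system is usable, a biased plaintext can be read whatever the map. With linear feedback, a uniformly random plaintext can be read up to a choice among four strings, whatever the dimension and the number of parameters. Other Lipschitz feedback leaves a longer list, whose length does not grow with the message. Random initial states and fresh keys do not help, because the attacks use one message and the general bounds hold for each initial state.

These results have limits. The general attacks model channel noise but not rounding inside the transmitter, and their constants have not been optimized. For a uniformly random plaintext and a known high-dimensional map without feedback, we have only the search over $2^{d+\ell}$ guesses, and a polynomial-time attack remains open.

\end{document}
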